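\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\fh}{\mathfrak h}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The Maxwell--Bloch Equations for Light Propagating in a Dilute Gas:\\ Derivation from the Quantized Field with the Optimal Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
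We derive the envelope Maxwell--Bloch equations of resonant optics from the Hamiltonian dynamics of $N$ two-level atoms, placed at independent random points of $\R^3$ and coupled to the quantized electromagnetic field. No rotating wave, Markov or paraxial approximation is assumed. The cloud has size one, the transition frequency $\omega$ is large, and the ultraviolet cutoff is a fixed multiple of $\omega$. We prove two results.
\begin{enumerate}
\item If $N\ge\omega^2\log^2N$, the Maxwell--Bloch equations hold on every bounded time interval, for pulses of any amplitude. The relative number of atoms and photons that leave the Maxwell--Bloch state is $O(\omega^2/N+\omega^{-2})$. This covers dilute gases, with far less than one atom per cubic wavelength.
\item In the dilute range $N\le\omega^3$, the order $\omega^2/N$, which is the inverse optical depth of the cloud, cannot be improved.
\end{enumerate}
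\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{A Gas of Two-Level Atoms in the Quantized Field}

Let $\fh:=\{\varphi\in L^2(\R^3;\C^3):k\cdot\varphi(k)=0\}$ be the one-photon space and let $h$ be multiplication by $|k|$. We write $P_k$ for the orthogonal projection of $\C^3$ onto $k^\perp$. Inner products are antilinear in the first argument, and the Fourier transform is unitary. On the bosonic Fock space $\mathcal F(\fh)$ we have $[a(\varphi),a^*(\varphi')]=\la\varphi,\varphi'\ra$, the field energy $d\Gamma(h)$ and the photon number $\cN$.

An atom has state space $\C^2$, with ground state $|0\ra$ and excited state $|1\ra$. We set
\[
\sigma:=|0\ra\la1|,\qquad n:=\sigma^*\sigma,\qquad X:=\sigma+\sigma^*,\qquad Y:=i(\sigma^*-\sigma),\qquad Z:=[\sigma,\sigma^*]=1-2n .
\]
A subscript $j$ means that the operator acts on the $j$th atom. This atom has a position $x_j\in\R^3$, a unit dipole direction $d_j\in\R^3$ and a transition frequency $\omega+\Delta_j$. On $\cH:=(\C^2)^{\otimes N}\otimes\mathcal F(\fh)$ we consider the dipole Hamiltonian
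\begin{equation}\label{H}
H:=d\Gamma(h)+\sum_{j=1}^N(\omega+\Delta_j)n_j+\sum_{j=1}^NX_j\big(a(f_j)+a^*(f_j)\big),\qquad
f_j(k):=\frac{\chi(|k|/\omega)}{(2\pi)^{3/2}\sqrt N}\,e^{-ik\cdot x_j}P_kd_j .
\end{equation}
The electric dipole coupling corresponds to $\chi(r)=\sqrt r$ times a cutoff. With the factor $N^{-1/2}$, a pulse of about $N$ photons and the gas have an effect of order one on each other while the pulse crosses the cloud.

\begin{assumption}\label{as1}
The following objects do not depend on $N$ or $\omega$.
\begin{enumerate}
\item The function $\chi:[0,\infty)\to\R$ is measurable, vanishes on $(\Lambda,\infty)$ for some $\Lambda>1$, and satisfies $|\chi(r)-1|\le C|r-1|$.
\item $\rho\in C_c^2(\R^3)$ is a probability density. $(\Theta,\nu)$ is a probability space, $d:\Theta\to\mathbb S^2$ is measurable, and $\Delta:\Theta\to\R$ is bounded and measurable.
\end{enumerate}
The pairs $(x_j,\theta_j)$ are independent with law $\rho\,dx\otimes\nu$, and $d_j=d(\theta_j)$, $\Delta_j=\Delta(\theta_j)$.
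\end{assumption}

Since $f_j$ and $h^{-1/2}f_j$ lie in $\fh$, the operator $H$ is self-adjoint on the domain of $d\Gamma(h)$. We work in the regime
\begin{equation}\label{regime}
\omega\gg1,\qquad N\ge\omega^2\log^2N,\qquad N\ge3,
\end{equation}
and we put $\eta:=\omega^2/N$.

\begin{remark}
The resonant cross section of an atom is of order $\omega^{-2}$, so $1/\eta$ is the optical depth of the cloud up to a constant. Fermi's golden rule gives $2\eta/(3\pi)$ for the decay rate of a single atom. The number of atoms per cubic wavelength is of order $N/\omega^3$, and we call the gas dilute if $N\le\omega^3$.
\end{remark}

\subsection{The Effective Model and the Main Results}

Let $e:=(0,0,1)$ be the direction of the pulse. The unknowns of the effective model are an envelope $\cE(t,x)\in e^\perp\subset\C^3$ and a unit vector $u(t,x,\theta)\in\C^2$. With $p:=\la u,\sigma u\ra$, they solve
\begin{equation}\label{MB}
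\begin{cases}
(\partial_t+\partial_{x_3})\cE=-iP_e\cP,\qquad \cP:=\rho\displaystyle\int_\Theta p(\cdot,\theta)\,d(\theta)\,\nu(d\theta),\\[2mm]
i\partial_tu=\big(\Delta\,n+(d\cdot\cE)\,\sigma^*+\overline{(d\cdot\cE)}\,\sigma\big)u,\\[1mm]
\cE(0)=\cE_0,\qquad u(0)=u_0 .
\end{cases}
\end{equation}
In terms of the inversion $w:=2\la u,nu\ra-1$, the second line gives
\begin{equation}\label{bloch}
\partial_tp=-i\Delta\,p+i(d\cdot\cE)w,\qquad \partial_tw=4\operatorname{Im}\big((d\cdot\cE)\bar p\big).
\end{equation}
Here $\Delta=\Delta(\theta)$ is the detuning. This is the Maxwell--Bloch system with inhomogeneous broadening, which underlies the theory of coherent amplifiers \cite{AB} and of self-induced transparency \cite{MH}.

\begin{assumption}\label{as2}
The data do not depend on $N$ or $\omega$. We have $\cE_0\in C^2_c(\R^3;e^\perp)$ and $|u_0|=1$. The function $u_0$ is measurable, and $u_0(\cdot,\theta)$ is bounded in $C^2_b(\R^3)$ uniformly in $\theta$.
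\end{assumption}

The solution of \eqref{MB} is global, see Section \ref{sec:wp}. It determines a state for each atom and a photon wave function,
\[
u_j(t):=e^{i\omega(e\cdot x_j-t)n}\,u(t,x_j,\theta_j),\qquad \alpha(t,k):=P_k\,\widehat\cE(t,k-\omega e).
\]
Let $q_j(t):=1-|u_j(t)\ra\la u_j(t)|$ act on atom $j$. For $\Psi\in D(\cN^{1/2})$, let $a\Psi\in\fh\otimes\cH$ be the vector whose contraction with $\varphi\in\fh$ is $a(\varphi)\Psi$. Thus $\|a\Psi\|=\|\cN^{1/2}\Psi\|$. For normalized $\Psi$ we define
\begin{equation}\label{beta}
\beta_t[\Psi]:=\frac1N\sum_{j=1}^N\|q_j(t)\Psi\|^2+\frac1N\big\|a\Psi-\sqrt N\,e^{-i\omega t}\alpha(t)\otimes\Psi\big\|^2 .
\end{equation}
This is a counting functional in the sense of \cite{Pickl,LP}. It vanishes when $\Psi$ is the product of the $u_j(t)$ with the coherent state of amplitude $\sqrt Ne^{-i\omega t}\alpha(t)$. In general, the reduced density matrices of the atoms are on average within $2\beta_t^{1/2}$ of $|u_j\ra\la u_j|$ in trace norm. Likewise, $N^{-1/2}\la\Psi,a(k)\Psi\ra$ is within $\beta_t^{1/2}$ of $e^{-i\omega t}\alpha$ in $\fh$.

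\begin{theorem}\label{main}
Let Assumptions \ref{as1} and \ref{as2} hold and let $T>0$. There are constants $C$ and $\omega_0$ with the following property. Suppose that \eqref{regime} holds with $\omega\ge\omega_0$. Let $\Psi_0\in D(\cN^{1/2})$ be a normalized state, which may depend measurably on $(x_j,\theta_j)_{j\le N}$. Then
\[
\E\sup_{0\le t\le T}\beta_t\big[e^{-itH}\Psi_0\big]\le C\Big(\E\,\beta_0[\Psi_0]+\frac{\omega^2}N+\frac1{\omega^2}\Big).
\]
\end{theorem}

In a dilute gas the last term is smaller than $\omega^2/N$, and the estimate is sharp.

\begin{theorem}\label{sharp}
Let Assumption \ref{as1} hold, and take $\cE_0=0$ and $u_0=|1\ra$. Let $\Psi_0$ be the product of $|1\ra^{\otimes N}$ with the photon vacuum, so that $\beta_0[\Psi_0]=0$. There are $c,t_0>0$ such that, for each $t\in(0,t_0]$, all sufficiently large $\omega$, and all $N\le\omega^3$ satisfying \eqref{regime},
\[
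\mathbb P\Big(\beta_t\big[e^{-itH}\Psi_0\big]\ge c\,t\,\frac{\omega^2}N\Big)\ge\frac12 .
\]
\end{theorem}

In the physics literature, \eqref{MB} is obtained by factorizing expectation values, smoothing out the atoms and dropping oscillating terms; see for instance \cite{MH,Jen}. The role of the optical depth in the collective decay of atomic ensembles is studied in \cite{Rus}. The closest rigorous results known to us are the following. Hepp and Lieb \cite{HL} and Alli and Sewell \cite{AS} derive laser equations for $N\to\infty$ atoms and finitely many cavity modes. Richter, Burgarth and Lonigro \cite{RBL} estimate the error of the rotating wave approximation for one mode. Amour and Nourrigat \cite{AN} keep all the modes and obtain Maxwell--Bloch equations for a fixed number of spins in a semiclassical limit. Leopold and Pickl \cite{LP} derive the Maxwell--Schr\"odinger equations for a condensate of charges, with constants that grow exponentially in a power of the cutoff. Joly, M\'etivier and Rauch \cite{JMR} justify envelope equations starting from a classical field and a continuous medium. We know of no earlier derivation of \eqref{MB} for an extended three-dimensional gas in the quantized field.

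The difficulty is that a dilute gas is not a mean-field system in the usual sense. The vacuum variance of the field at an atom is $\|f_j\|^2\sim\omega^3/N$. It diverges when $N\ll\omega^3$, while the classical field is of order one, and a direct use of the counting method produces it as an error term. We first remove the counter-rotating terms by the polaron transformation of Silbey and Harris \cite{SH}, which is closely related to the Jaynes--Cummings gauge of \cite{SN}. The proof then has two steps.
\begin{enumerate}
\item \textit{The field at the atoms.} We view the Heisenberg equations as a multiple scattering system with $\cH$-valued amplitudes. We subtract the field that the atoms would generate at the complex frequency $\omega+iD$. At this frequency the multiple scattering matrix is bounded uniformly in $N$, without any diagonal dominance. Working at a Laplace parameter with positive real part is a standard device in time-domain scattering \cite{Lub}, and Mukherjee and Sini \cite{MS} use it in the effective medium theory of clouds of classical resonators. The rest of the field is controlled in $L^2$ in time by a smoothing estimate of Kato's type \cite{Kato}.
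\item \textit{The depletion of the atoms.} The dangerous process takes an atom out of the state $u_j$ and creates a photon. We integrate this term by parts in time, using the same resolvent. This replaces the vacuum variance $\omega^3/N$ by $\omega^2/N$.
\end{enumerate}

We add two comments on the scope of the results.
\begin{enumerate}
\item The atoms are at rest and have two levels, and $\Lambda$ is fixed. We start from \eqref{H} and do not derive it from a model of charged particles.
\item The factor $\log^2N$ in \eqref{regime} comes from Lemmas \ref{sieve} and \ref{ops}, and we do not claim that it is necessary. We do not treat bounded optical depth. There one expects spontaneous emission to contribute at leading order.
\end{enumerate}

Section \ref{sec2} treats the system \eqref{MB} and collects all the probabilistic estimates. Theorem \ref{main} is proved in Section \ref{sec3} and Theorem \ref{sharp} in Section \ref{sec4}.

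Constants $C$, and those implied by $\lesssim$, depend only on $T$ and on the objects in Assumptions \ref{as1} and \ref{as2}. A constant that also depends on the parameter $D$ is written $C_D$. We set
\[
\kappa:=\eta\log N,\qquad \delta:=\eta+\omega^{-2}.
\]
By \eqref{regime},
\begin{equation}\label{params}
\kappa\le1,\qquad \kappa\log\omega\le1,\qquad \kappa^2\le\eta,\qquad \kappa/\omega\le\kappa^2+\omega^{-2}\le\delta .
\end{equation}

\section{The Effective System and the Estimates on the Random Cloud}\label{sec2}

\subsection{Well-Posedness and Regularity of the System (\ref{MB})}\label{sec:wp}

Integrate the first equation of \eqref{MB} along the lines $x+te$ and the second at fixed $x$. The contraction principle gives a unique local solution that is bounded in $C_b^2$ uniformly in $\theta$. The second equation preserves $|u|=1$, so $\|\cE(t)\|_\infty\le\|\cE_0\|_\infty+t\|\rho\|_\infty$. The first $x$-derivatives then solve linear integral equations with bounded coefficients and sources, and Gronwall's lemma bounds them. The same then applies to the second derivatives. Hence the solution is global. On $[0,T]$ the functions $\cE$ and $\cP$ are supported in a fixed compact set. Together with \eqref{bloch}, this gives
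\begin{equation}\label{reg}
\|\cE(t)\|_\infty+\|\cE(t)\|_{H^2}+\|\cP(t)\|_{H^1}+\|\partial_tp(t)\|_\infty\lesssim1,\qquad 0\le t\le T.
\end{equation}

\subsection{The Multiple Scattering Operator}

Define
\[
g_j:=(h+\omega)^{-1}f_j,\qquad v_j:=2\omega g_j,\qquad J:\C^N\to\fh,\quad Jy:=\sum_jy_jv_j .
\]
Thus $v_j$ is $f_j$ with $\chi$ replaced by $\tilde\chi(r):=2\chi(r)/(1+r)$. This function has the properties required of $\chi$. In polar coordinates,
\begin{equation}\label{polar}
\la v_j,F(h)v_j\ra=\frac1{3\pi^2N}\int_0^{\Lambda\omega}r^2\,\tilde\chi(r/\omega)^2F(r)\,dr .
\end{equation}
In particular $\|g_j\|^2\lesssim\eta/\omega$, and $\|\mathbf 1_I(h)v_j\|^2\lesssim\eta|I|$ for every interval $I$. By Plancherel's theorem in the variable $x_j$,
\begin{equation}\label{planch}
\E|\la v_j,\varphi\ra|^2\le C_1N^{-1}\|\varphi\|^2\quad\text{for fixed }\varphi\in\fh,\qquad C_1:=\|\rho\|_\infty\|\tilde\chi\|_\infty^2 .
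\end{equation}

\begin{lemma}\label{sieve}
There is an event $\mathcal G$ with $\mathbb P(\mathcal G^c)\lesssim N^{-5}$ on which
\begin{equation}\label{S}
\|\mathbf 1_I(h)J\|^2\lesssim1+\kappa|I|\qquad\text{for all intervals $I$ with }|I|\ge1.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat the intervals in $[0,\Lambda\omega+1]$ with integer endpoints. There are $O(\omega^2)=O(N)$ of them. Fix one, and choose $L=C\eta|I|$ with $\|\mathbf 1_I(h)v_j\|^2\le L$. The operators $A_j:=L^{-1}|\mathbf 1_I(h)v_j\ra\la\mathbf 1_I(h)v_j|$ are independent and satisfy $0\le A_j\le1$. Their sum $A$ satisfies
\[
L\|A\|=\|\mathbf 1_I(h)J\|^2,\qquad \tr\E A\le N,\qquad \|\E A\|\le C_1/L,
\]
where the last bound is \eqref{planch}.

For a sum $A$ of independent Hermitian matrices with spectra in $[0,1]$, one has $\E\tr\exp(A)\le\tr\exp(2\,\E A)$, by \cite[Lemmas 3.4 and 5.8]{Tropp}. Subtracting the dimension from both sides gives
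\[
\E\tr\big(\exp(A)-1\big)\le2(\tr\E A)\exp\big(2\|\E A\|\big)\le2N\exp(2C_1/L).
\]
This bound does not involve the dimension. Applying it to increasing finite-dimensional compressions of our operator $A$, we get $\E(\exp\|A\|-1)\le2N\exp(2C_1/L)$. By Markov's inequality, $L\|A\|\le2C_1+7L\log N$ except with probability $4N^{-6}$. A union bound finishes the proof.
\end{proof}

For $D\ge1$ we introduce the resolvent and the $N\times N$ multiple scattering matrix
\[
R=R_D:=(h-\omega-iD)^{-1},\qquad M:=J^*RJ .
\]
Operators on $\fh$ or $\C^N$ also act on $\fh\otimes\cH$ or $\C^N\otimes\cH$, with the same norm.

\begin{lemma}\label{ops}
We always have $\|Rv_j\|^2\lesssim\eta/D$ and $|M_{jj}|\lesssim\eta$. On $\mathcal G$ we also have
\begin{equation}\label{opb}
\|J\|^2\lesssim1+\kappa\omega,\qquad \|RJ\|^2=\|R^*J\|^2\lesssim D^{-1},\qquad \|M\|\lesssim1,
\end{equation}
and
\begin{equation}\label{smooth}
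\int_0^T\|J^*e^{-ith}\Phi\|^2dt\lesssim\|\Phi\|^2,\qquad \Phi\in\fh\otimes\cH .
\end{equation}
\end{lemma}

\begin{proof}
The bound on $\|Rv_j\|$ follows from \eqref{polar}. The same formula gives
\[
M_{jj}=\frac\eta{3\pi^2}\int_0^\Lambda\frac{r^2\tilde\chi(r)^2}{r-1-iD/\omega}\,dr .
\]
The numerator is $1+O(|r-1|)$, and $\int_0^\Lambda(r-1-is)^{-1}dr$ is bounded uniformly in $s>0$. Hence $|M_{jj}|\lesssim\eta$.

The bound on $\|J\|$ is \eqref{S} with $I=[0,\Lambda\omega]$. Next apply \eqref{S} to the intervals $[\omega-2^mD,\omega+2^mD]$. It is enough to take $0\le m\le C\log\omega$ to cover $[0,\Lambda\omega]$. For $s=1,2$ we obtain
\[
\big\||R|^{s/2}J\big\|^2\lesssim\sum_{0\le m\le C\log\omega}(2^mD)^{-s}\big(1+\kappa2^mD\big).
\]
For $s=2$ the sum is $O(1/D)$. For $s=1$ it is $O(1+\kappa\log\omega)=O(1)$, and $\|M\|\le\||R|^{1/2}J\|^2$.

For \eqref{smooth}, choose a Schwartz function $\gamma$ with $|\gamma|\ge1$ on $[0,T]$ and $\hat\gamma$ supported in $[-1,1]$. The Fourier transform of $t\mapsto\gamma(t)J^*e^{-ith}\Phi$ at $\lambda$ is $J^*\hat\gamma(\lambda+h)\Phi$. By \eqref{S} its norm is at most $C\|\hat\gamma(\lambda+h)\Phi\|$. Square, integrate in $\lambda$ and use Plancherel's theorem.
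\end{proof}

\subsection{Comparison of the Cloud with the Continuous Medium}

The classical field at atom $j$ and the classical dipole amplitude of this atom are
\[
c_j(t):=e^{i\omega(e\cdot x_j-t)}\,d_j\cdot\cE(t,x_j),\qquad m_j(t):=e^{i\omega e\cdot x_j}\,p(t,x_j,\theta_j).
\]
By \eqref{reg}, the quantities $c_j$, $m_j$ and $\partial_tm_j$ are bounded. From \eqref{MB} and the identity $e^{isn}\sigma^*e^{-isn}=e^{is}\sigma^*$ we get
\begin{equation}\label{uj}
i\partial_tu_j=H_ju_j,\qquad H_j(t):=(\omega+\Delta_j)n_j+c_j\sigma_j^*+\bar c_j\sigma_j,\qquad m_j=e^{i\omega t}\la u_j,\sigma u_j\ra .
\end{equation}
We define three residuals:
\[
r_1:=\sum_j\big(m_jv_j-\E[m_jv_j]\big),\qquad
r_2:=N\,\E[m_1v_1]+\sqrt N\,(h-\omega-i\partial_t)\alpha,\qquad
\varepsilon_j:=\sqrt N\la v_j,\alpha\ra-e^{i\omega t}c_j .
\]
With $|\varepsilon|^2:=\sum_j|\varepsilon_j|^2$, we collect the errors in the random variable
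\begin{equation}\label{Xi}
\Xi:=N\delta+\|M\|_\HS^2+\sup_{[0,T]}\|Rr_1\|^2+\int_0^T\Big(\|R\partial_tr_1\|^2+\|J^*Rr_1\|^2+\|r_2\|^2+|\varepsilon|^2\Big)dt .
\end{equation}

\begin{lemma}\label{resid}
For every $D\ge1$ we have $\E\,\Xi\lesssim N\delta$.
\end{lemma}

\begin{proof}
For $l\ne j$, condition on atom $j$ and use \eqref{planch}. This gives
\begin{equation}\label{offd}
\E|M_{jl}|^2=\E|\la R^*v_j,v_l\ra|^2\lesssim\eta/N .
\end{equation}
Hence $\E\|M\|_\HS^2\lesssim N\eta^2+N\eta$.

The vectors $Rr_1$ and $R\partial_tr_1$ are sums of $N$ independent centered vectors of squared norm $O(\eta)$. So their second moments are $O(N\eta)$. Integrating $R\partial_tr_1$ in time gives the same bound for $\E\sup\|Rr_1\|^2$.

Now consider $(J^*Rr_1)_j=\la R^*v_j,r_1\ra$. Conditionally on atom $j$, the summands with $l\ne j$ are independent and centered. By \eqref{offd} their sum has second moment $O(\eta)$. By Lemma \ref{ops} and \eqref{planch}, the square of the summand with $l=j$ is $O(\eta^2+\eta/N)$. Thus $\E\|J^*Rr_1\|^2\lesssim N\eta$.

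For the last two terms write $k=\omega e+\xi$. Since $P_kk=0$ and $2\omega|k|\le|k|^2+\omega^2$, we have
\begin{equation}\label{geom}
\frac{|P_ek|}{|k|}=|P_ke|\le\frac{|\xi|}\omega,\qquad 0\le|k|-\omega-\xi_3\le\frac{|\xi|^2}{2\omega},\qquad \big|\tilde\chi(|k|/\omega)-1\big|\lesssim\frac{|\xi|}\omega .
\end{equation}
Moreover $N\,\E[m_1v_1](k)=\sqrt N\,\tilde\chi(|k|/\omega)P_k\widehat\cP(\xi)$, and \eqref{MB} gives $i\partial_t\widehat\cE=\xi_3\widehat\cE+P_e\widehat\cP$. Therefore
\[
r_2(k)=\sqrt N\,P_k\Big[\big(\tilde\chi(|k|/\omega)-P_e\big)\widehat\cP(\xi)+\big(|k|-\omega-\xi_3\big)\widehat\cE(\xi)\Big].
\]
By \eqref{geom} and \eqref{reg}, $\|r_2\|^2\lesssim N\omega^{-2}$. Finally,
\[
\varepsilon_j=(2\pi)^{-3/2}\int e^{ik\cdot x_j}\,d_j\cdot\big(\tilde\chi(|k|/\omega)P_k-1\big)\widehat\cE(\xi)\,dk .
\]
As $\widehat\cE\perp e$, the integrand is $O(|\xi||\widehat\cE|/\omega)$ by \eqref{geom}. Plancherel's theorem gives $\E|\varepsilon_j|^2\lesssim\omega^{-2}$.
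\end{proof}

\section{Proof of Theorem \ref{main}: the Upper Bound}\label{sec3}

Until Section \ref{sec:end} we fix a configuration in $\mathcal G$, and the argument is deterministic.

\subsection{Removal of the Counter-Rotating Terms}

For real $F$, the numbers $\la f_j,F(h)f_l\ra$ are real, as the substitution $k\to-k$ shows. Hence the field operators
\[
\Pi_j:=i\big(a^*(g_j)-a(g_j)\big)=\frac i{2\omega}(b_j^*-b_j),\qquad b_j:=a(v_j),
\]
commute with each other. Let $U:=\exp(-i\sum_jX_j\Pi_j)$. Then
\begin{equation}\label{conj}
Ua(\varphi)U^*=a(\varphi)-\sum_j\la\varphi,g_j\ra X_j,\qquad UX_jU^*=X_j,\qquad UZ_jU^*=Z_j\cos2\Pi_j-Y_j\sin2\Pi_j .
\end{equation}
Since $f_j-hg_j=\omega g_j$, the sum of the first and third terms of \eqref{H} is transformed into
\[
d\Gamma(h)+\frac12\sum_jX_j(b_j+b_j^*)+\sum_{j,l}V_{jl}X_jX_l,\qquad V_{jl}:=-\la g_j,(h+2\omega)g_l\ra .
\]
The term $(\omega+\Delta_j)n_j$ is transformed into $(\omega+\Delta_j)n_j+\omega Y_j\Pi_j+W_j$, where $W_j:=Y_jw_{j,1}(\Pi_j)+Z_jw_{j,2}(\Pi_j)$ and
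\[
w_{j,1}(s):=\tfrac12(\omega+\Delta_j)(\sin2s-2s)+\Delta_js,\qquad w_{j,2}(s):=\tfrac12(\omega+\Delta_j)(1-\cos2s).
\]
Now $\frac12X_j(b_j+b_j^*)+\omega Y_j\Pi_j=\sigma_j^*b_j+\sigma_jb_j^*$. We arrive at the exact formula
\begin{equation}\label{Ht}
\widetilde H:=UHU^*=d\Gamma(h)+\sum_j\Big((\omega+\Delta_j)n_j+\sigma_j^*b_j+\sigma_jb_j^*+W_j\Big)+\sum_{j,l}V_{jl}X_jX_l .
\end{equation}

The remainders act on atom $j$ through the self-adjoint operator $K_j$, and on the field through the bounded operator $\zeta_j$, where
\[
K_j:=W_j+2X_j\sum_{l\ne j}V_{jl}X_l,\qquad \zeta_j:=\frac{ie^{i\omega t}}{2\omega}\Big(Y_jw_{j,1}'(\Pi_j)+Z_jw_{j,2}'(\Pi_j)\Big).
\]
Indeed $[a(\varphi),\Pi_j]=i\la\varphi,g_j\ra$, so $e^{i\omega t}[a(\varphi),W_j]=\la\varphi,v_j\ra\zeta_j$.

\begin{lemma}\label{rem}
Let $t\in[0,T]$, let $\psi\in D(\cN^{1/2})$ be normalized, and put $B^2:=\sum_j\|(b_j-c_j)\psi\|^2$. If $O_j$ acts on atom $j$ and $\|O_j\|\lesssim1$, then
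\begin{align}
\sum_j\Big(\|K_j\psi\|^2+\|[O_j,K_j]\psi\|^2\Big)&\lesssim B^2+N\delta,\label{Kb}\\
\Big\|\sum_jv_j\otimes\zeta_j\psi\Big\|^2&\lesssim\omega^{-1}B^2+N\delta,\label{zb}\\
\beta_t[U^{\pm1}\psi]&\lesssim\beta_t[\psi]+\delta.\label{Ub}
\end{align}
\end{lemma}

\begin{proof}
The operator $K_j$ is a combination of $X_j,Y_j,Z_j$ whose coefficients commute with all operators on atom $j$. For \eqref{Kb} it is therefore enough to estimate these coefficients on $\psi$.

By \eqref{opb}, the matrix $V$ has norm $\|V\|\lesssim\|J\|^2/\omega\lesssim\omega^{-1}+\kappa$. Removing its diagonal at most doubles the norm. Hence $\sum_j\|\sum_{l\ne j}V_{jl}X_l\psi\|^2\lesssim N\delta$ by \eqref{params}.

Next let $F(s):=\omega\min(s^2,|s|)+|s|$. Then $|w_{j,i}|\lesssim F$ and $F(s+s')\lesssim F(s)+F(s')$. The operator
\[
\Pi_j^0:=\frac i{2\omega}\big((b_j-c_j)^*-(b_j-c_j)\big)
\]
differs from $\Pi_j$ by a real number of size $O(1/\omega)$. So $\|w_{j,i}(\Pi_j)\psi\|\lesssim\|F(\Pi_j^0)\psi\|+\omega^{-1}$. Split $\psi=\psi'+\psi''$, where $\psi'$ is the orthogonal projection of $\psi$ onto $\ker(b_j-c_j)$. On this kernel $\Pi_j^0$ has a centered Gaussian law of variance $\|g_j\|^2\lesssim\eta/\omega$. Therefore
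\[
\|F(\Pi_j^0)\psi'\|\lesssim\omega\|g_j\|^2+\|g_j\|\lesssim\eta^{1/2}.
\]
On the orthogonal complement of the kernel, $(b_j-c_j)^*(b_j-c_j)\ge\|v_j\|^2$. The commutation relations then give $\|(b_j-c_j)^*\psi''\|^2\le2\|(b_j-c_j)\psi\|^2$. Since $F(s)\le2\omega|s|$, we get $\|F(\Pi_j^0)\psi''\|\lesssim\|(b_j-c_j)\psi\|$. This proves \eqref{Kb}.

For \eqref{zb} we use $|w_{j,i}'(s)|\lesssim\omega|s|+1$ and
\begin{equation}\label{Pib}
\|\Pi_j\psi\|\le\omega^{-1}\|b_j\psi\|+\|g_j\|.
\end{equation}
They give $\sum_j\|\zeta_j\psi\|^2\lesssim\omega^{-2}B^2+N(\omega^{-2}+\eta/\omega)$. Multiply by $\|J\|^2\lesssim1+\kappa\omega$ and use \eqref{params}.

For \eqref{Ub}, note that the factors $e^{-iX_l\Pi_l}$ of $U$ with $l\neq j$ commute with $q_j$. Hence $\|q_jU^{\pm1}\psi\|\le\|q_j\psi\|+\|\Pi_j\psi\|$. We have $(b_j\psi)_j=J^*a\psi$, $\|a\psi\|^2\lesssim N(1+\beta_t[\psi])$ and $\|J\|^2/\omega^2\lesssim\delta$. So \eqref{Pib} gives $\sum_j\|\Pi_j\psi\|^2\lesssim N\delta(1+\beta_t[\psi])$. For the photon part of $\beta_t$, formula \eqref{conj} gives
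\begin{equation}\label{aU}
\|aU^{\pm1}\psi-U^{\pm1}a\psi\|=\Big\|\sum_jg_j\otimes X_j\psi\Big\|\le\frac{\sqrt N\,\|J\|}{2\omega}\lesssim(N\delta)^{1/2}.
\end{equation}
These bounds imply \eqref{Ub}.
\end{proof}

\subsection{Sums of Centered Observables}

An operator $O_j$ on atom $j$ is called \emph{centered} if $\la u_j,O_ju_j\ra=0$. Such an operator is not small on any single atom. Sums over the atoms, however, exhibit cancellation.

\begin{lemma}\label{fluct}
Let $\psi$ be normalized and put $Q:=\sum_j\|q_j\psi\|^2$. Let $O_j$ and $\widetilde O_j$ be centered, with norms at most one. If $L$ is a linear map from $\C^N$ to a Hilbert space, then
\begin{equation}\label{lin}
\big\|L(O_j\psi)_j\big\|\le2\|L\|Q^{1/2}+\|L\|_\HS .
\end{equation}
If $L$ is an $N\times N$ matrix, then
\begin{equation}\label{bil}
\Big|\sum_{j,l}L_{jl}\la\psi,O_j\widetilde O_l\psi\ra\Big|\lesssim\|L\|Q+\|L\|_\HS\,Q^{1/2}+\sum_j|L_{jj}|.
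\end{equation}
\end{lemma}

\begin{proof}
Write $O_j=O_jq_j+T_j$ with $T_j:=q_jO_j(1-q_j)$. The first part contributes at most $\|L\|Q^{1/2}$ to \eqref{lin}. For $j\ne l$ the operators $T_j^*$ and $T_l$ commute. With $G:=L^*L$, this gives
\[
\big\|L(T_j\psi)_j\big\|^2=\sum_{j,l}G_{jl}\la T_l^*\psi,T_j^*\psi\ra+\sum_jG_{jj}\big(\|T_j\psi\|^2-\|T_j^*\psi\|^2\big).
\]
Since $\|T_j^*\psi\|\le\|q_j\psi\|$, the right side is at most $\|L\|^2Q+\|L\|_\HS^2$. This proves \eqref{lin}.

In \eqref{bil} the diagonal terms give the last sum. Let $L^0$ be the off-diagonal part of $L$, so that $\|L^0\|\le2\|L\|$. Write $O_j=q_jO_j+(1-q_j)O_jq_j$, and commute the second part past $\widetilde O_l$. The off-diagonal sum becomes
\[
\sum_j\Big\la q_j\psi,\ O_j\sum_lL^0_{jl}\widetilde O_l\psi\Big\ra+\sum_j\Big\la\sum_l\overline{L^0_{jl}}\,\widetilde O_l^*\psi,\ (1-q_j)O_jq_j\psi\Big\ra .
\]
Apply the Cauchy--Schwarz inequality in $j$ and then \eqref{lin}.
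\end{proof}

The last decomposition of $O_j$ also shows that
\begin{equation}\label{mean}
|\la\psi,O_j\psi\ra|\le2\|O_j\|\,\|q_j\psi\|\qquad\text{if $O_j$ is centered.}
\end{equation}

\subsection{The Equations for the Fluctuations}

Let $\psi_0:=U\Psi_0$ and $\psi(t):=e^{-it\widetilde H}\psi_0=Ue^{-itH}\Psi_0$.

We may assume that $\Psi_0$ has finitely many photons, with momenta in a ball that contains the supports of the $f_j$. Then $\psi(t)$ stays in the Fock space over this ball, where $h$ is bounded. It also stays in $\bigcap_mD(\cN^m)$, because the interaction is linear in the field. This justifies the differentiations below. The final bound extends to general $\Psi_0$ by density, since $e^{-itH}$ is bounded on $D(\cN^{1/2})$ locally uniformly in $t$; see \eqref{crude}.

For a time-dependent operator $O(t)$, put $O^\flat(t):=e^{it\widetilde H}O(t)\psi(t)\in\cH$. Then
\[
i\partial_tO^\flat=\big(i\partial_tO+[O,\widetilde H]\big)^\flat,\qquad \la O^\flat,\widetilde O^\flat\ra=\la O\psi,\widetilde O\psi\ra .
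\]
In particular, Lemmas \ref{rem} and \ref{fluct} apply to these vectors at each fixed time.

If $O_j(t)$ acts on atom $j$, set $O_j':=i\partial_tO_j+[O_j,H_j]$. By \eqref{Ht},
\begin{equation}\label{heis}
i\partial_tO_j^\flat=\Big(O_j'+[O_j,\sigma_j^*](b_j-c_j)+[O_j,\sigma_j](b_j-c_j)^*+[O_j,K_j]\Big)^\flat .
\end{equation}
The map $O_j\mapsto O_j'$ is a derivation. By \eqref{uj}, we have $q_j'=0$, and $O_j'$ is centered whenever $O_j$ is centered at all times.

We use two centered families,
\[
z_j:=e^{i\omega t}\sigma_j-m_j,\qquad y_j:=[z_j,q_j].
\]
The large frequency cancels in their derivatives:
\[
z_j'=e^{i\omega t}(\Delta_j\sigma_j+c_jZ_j)-i\partial_tm_j,\qquad y_j'=[z_j',q_j].
\]
Thus $z_j,y_j,z_j',y_j'$ are centered and have norm $O(1)$. We write $\mathbf z:=(z_j^\flat)_j$ and $\mathbf y:=(y_j^\flat)_j$, both in $\C^N\otimes\cH$.

For the field, let $A(\varphi):=e^{i\omega t}a(\varphi)-\sqrt N\la\varphi,\alpha\ra$. Let $\Phi(t)\in\fh\otimes\cH$ be the vector whose contraction with $\varphi$ is $A(\varphi)^\flat$. Commuting $a(\varphi)$ with \eqref{Ht} and using the definitions of $r_1$ and $r_2$, we obtain
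\begin{equation}\label{Phi}
i\partial_t\Phi=(h-\omega)\Phi+S_1+S_2,\qquad S_1:=J\mathbf z+r_1\otimes\psi_0,\qquad S_2:=\sum_jv_j\otimes\zeta_j^\flat+r_2\otimes\psi_0 .
\end{equation}

From now on $Q(t)$ and $B(t)$ denote the quantities of Lemmas \ref{fluct} and \ref{rem} for the state $\psi(t)$. Then
\begin{equation}\label{ids}
N\beta_t[\psi(t)]=Q+\|\Phi\|^2,\qquad e^{i\omega t}(b_j-c_j)=A(v_j)+\varepsilon_j,\qquad B\le\|J^*\Phi\|+|\varepsilon| .
\end{equation}
By \eqref{zb},
\begin{equation}\label{S2}
\|S_2\|\lesssim\omega^{-1/2}B+(N\delta)^{1/2}+\|r_2\|.
\end{equation}
We measure everything against the nondecreasing function
\[
I(t):=Q(0)+\|\Phi(0)\|^2+\Xi+\int_0^tQ(s)\,ds .
\]

\subsection{Estimate of the Field at the Atoms}

\begin{proposition}\label{field}
If $D$ and $\omega$ exceed a sufficiently large constant, then for $0\le t\le T$,
\[
\int_0^tB^2\,ds\le C_DI(t),\qquad \|\Phi(t)\|^2\le C_DI(t)+CD^{-1}Q(t).
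\]
\end{proposition}

\begin{proof}
Put $\Phi_1:=\Phi+RS_1$. Since $(h-\omega)R=1+iDR$, equation \eqref{Phi} becomes
\begin{equation}\label{Phi1}
i\partial_t\Phi_1=(h-\omega)\Phi_1+S_3,\qquad S_3:=-iDRS_1+iR\partial_tS_1+S_2 .
\end{equation}
By \eqref{lin} and Lemma \ref{ops},
\begin{equation}\label{RS}
\|RS_1\|\lesssim D^{-1/2}Q^{1/2}+(N\eta)^{1/2}+\|Rr_1\|\lesssim D^{-1/2}Q^{1/2}+\Xi^{1/2}.
\end{equation}

Now apply \eqref{heis} to $z_j$. Because $[z_j,\sigma_j]=0$, the term with the creation operator is absent:
\[
i\partial_tz_j^\flat=\big(z_j'+e^{i\omega t}Z_j(b_j-c_j)+[z_j,K_j]\big)^\flat .
\]
We apply $RJ$. The first term is estimated by \eqref{lin}, and the other two by \eqref{opb} and \eqref{Kb}. For every $D\ge1$ this gives
\begin{equation}\label{dz}
\|R_DJ\partial_t\mathbf z\|\lesssim D^{-1/2}\big(Q^{1/2}+B+(N\delta)^{1/2}\big).
\end{equation}
Combining \eqref{S2}, \eqref{RS}, \eqref{dz} and \eqref{Xi}, we find
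\[
\|\Phi_1(0)\|+\int_0^t\|S_3\|\,ds\le C_DI(t)^{1/2}+C\big(D^{-1/2}+\omega^{-1/2}\big)\|B\|_{L^2(0,t)} .
\]
Duhamel's formula for \eqref{Phi1}, the smoothing estimate \eqref{smooth} and Minkowski's inequality yield
\begin{equation}\label{duh}
\|\Phi_1(t)\|+\|J^*\Phi_1\|_{L^2(0,t)}\le C_DI(t)^{1/2}+C\big(D^{-1/2}+\omega^{-1/2}\big)\|B\|_{L^2(0,t)} .
\end{equation}

On the other hand, $J^*\Phi=J^*\Phi_1-M\mathbf z-(J^*Rr_1)\otimes\psi_0$. By \eqref{ids}, \eqref{lin} and $\|M\|\lesssim1$,
\[
B\le\|J^*\Phi_1\|+CQ^{1/2}+C\|M\|_\HS+\|J^*Rr_1\|+|\varepsilon| .
\]
Take the $L^2(0,t)$ norm and insert \eqref{duh}. For large $D$ and $\omega$, the term $\|B\|_{L^2(0,t)}$ on the right is absorbed, which proves the first claim. The second follows from $\Phi=\Phi_1-RS_1$, \eqref{duh} and \eqref{RS}.
\end{proof}

\subsection{Estimate of the Depletion of the Atoms}

\begin{proposition}\label{atoms}
If $D$ and $\omega$ exceed a sufficiently large constant, then $Q(t)\le C_DI(t)$ for $0\le t\le T$.
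\end{proposition}

\begin{proof}
Apply \eqref{heis} to $q_j$ and take the inner product with $\psi_0$. By \eqref{ids},
\[
[q_j,\sigma_j^*](b_j-c_j)=y_j^*\big(A(v_j)+\varepsilon_j\big),
\]
and $[q_j,\sigma_j](b_j-c_j)^*$ is minus the adjoint of this operator. Also $|\la\psi,[q_j,K_j]\psi\ra|\le2\|q_j\psi\|\|K_j\psi\|$. Using \eqref{Kb} and \eqref{mean}, we obtain
\begin{equation}\label{dQ}
\partial_tQ\le2\operatorname{Im}\la\mathbf y,J^*\Phi\ra+C\big(Q+B^2+N\delta+|\varepsilon|^2\big).
\end{equation}

The first term cannot be estimated directly, because $\|\mathbf y\|$ may be of order $\sqrt N$. We introduce instead
\[
\mathcal C(t):=\la\mathbf y,J^*R\Phi\ra=\la R^*J\mathbf y,\Phi\ra .
\]
By \eqref{lin} and Lemma \ref{ops},
\begin{equation}\label{Cb}
\|R^*J\mathbf y\|^2\lesssim D^{-1}Q+N\eta,\qquad |\mathcal C|\lesssim D^{-1}Q+N\eta+\|\Phi\|^2 .
\end{equation}
Differentiate $\mathcal C$, using \eqref{Phi} and $R(h-\omega)=1+iDR$. This gives the identity
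\begin{equation}\label{nf}
\la\mathbf y,J^*\Phi\ra=i\partial_t\mathcal C-iD\,\mathcal C+\la i\partial_t\mathbf y,J^*R\Phi\ra-\la\mathbf y,M\mathbf z\ra-\la\mathbf y,(J^*Rr_1)\otimes\psi_0\ra-\la R^*J\mathbf y,S_2\ra .
\end{equation}
We estimate the last three terms by \eqref{bil}, \eqref{mean} and \eqref{Cb} respectively:
\begin{align*}
|\la\mathbf y,M\mathbf z\ra|&\lesssim Q+\|M\|_\HS^2+N\eta,\\
|\la\mathbf y,(J^*Rr_1)\otimes\psi_0\ra|&\lesssim Q+\|J^*Rr_1\|^2,\\
|\la R^*J\mathbf y,S_2\ra|&\lesssim Q+N\eta+\|S_2\|^2 .
\end{align*}
In the first line we used $\|M\|\lesssim1$ and $|M_{jj}|\lesssim\eta$.

It remains to treat $\la i\partial_t\mathbf y,J^*R\Phi\ra$. We insert the four terms of \eqref{heis}. For the term $y_j'$, we move $J^*R$ to the left and use \eqref{lin}, which gives $O(Q+N\eta+\|\Phi\|^2)$. For the second and fourth terms, we use $\|J^*R\Phi\|\lesssim\|\Phi\|$ and \eqref{Kb}, which gives $O(B^2+N\delta+\|\Phi\|^2)$.

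The third term contains a creation operator. Note that $(J^*R\Phi)_j=A(R^*v_j)^\flat$. The operators $A(R^*v_j)$ and $b_j-c_j$ commute with each other and with all atomic operators. Therefore
\[
\big\la[y_j,\sigma_j](b_j-c_j)^*\psi,\ A(R^*v_j)\psi\big\ra=\big\la[y_j,\sigma_j]A(R^*v_j)^*\psi,\ (b_j-c_j)\psi\big\ra .
\]
The creation operator now carries the resolvent, and
\[
\sum_j\|A(R^*v_j)^*\psi\|^2=\|J^*R\Phi\|^2+\sum_j\|R^*v_j\|^2\lesssim\|\Phi\|^2+N\eta .
\]
So the third term contributes $O(B^2+\|\Phi\|^2+N\eta)$.

Insert these bounds into \eqref{nf} and \eqref{dQ}, use \eqref{S2}, and integrate in time. We get
\[
Q(t)\le Q(0)+2|\mathcal C(t)|+2|\mathcal C(0)|+C_D\,\Xi+C_D\int_0^t\big(Q+B^2+\|\Phi\|^2\big)ds .
\]
By \eqref{Cb} and Proposition \ref{field}, the right side is at most $CD^{-1}Q(t)+C_DI(t)$. Since $C$ does not depend on $D$, the first term is absorbed for large $D$.
\end{proof}

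\subsection{End of the Proof of Theorem \ref{main}}\label{sec:end}

Fix a constant $D$ for which both propositions hold. Proposition \ref{atoms} says that $I'\le C_DI$, so $I(T)\lesssim I(0)$. Together with Proposition \ref{field} and \eqref{Ub}, this proves that on $\mathcal G$
\begin{equation}\label{final}
\sup_{[0,T]}\big(Q+\|\Phi\|^2\big)+\int_0^TB^2\,dt\lesssim N\beta_0[\Psi_0]+\Xi .
\end{equation}
Since $e^{-itH}\Psi_0=U^{-1}\psi(t)$, a second use of \eqref{Ub} gives
\[
\sup_{[0,T]}\beta_t[e^{-itH}\Psi_0]\lesssim\beta_0[\Psi_0]+\Xi/N\qquad\text{on }\mathcal G .
\]
By Lemma \ref{resid}, $\E\,\Xi/N\lesssim\delta$.

On $\mathcal G^c$ a crude bound is enough. The Heisenberg equation for $a$ under $H$ gives
\begin{equation}\label{crude}
\|ae^{-itH}\Psi_0\|\le\|a\Psi_0\|+t\sum_j\|f_j\|\,\|\Psi_0\| .
\end{equation}
As $\|f_j\|^2\lesssim\omega^3/N$, we always have $\beta_t[e^{-itH}\Psi_0]\lesssim\beta_0[\Psi_0]+\omega^3$ on $[0,T]$. Finally $\omega^3\,\mathbb P(\mathcal G^c)\lesssim\omega^3N^{-5}\le\eta$. This proves Theorem \ref{main}. \qed

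\section{Proof of Theorem \ref{sharp}: the Lower Bound}\label{sec4}

For the given data, $\cE=0$ and $u=e^{-i\Delta t}|1\ra$. Hence $\alpha$, $c_j$, $m_j$, $r_1$, $r_2$ and $\varepsilon_j$ all vanish. Take $T=1$, and note that $N\eta=\omega^2$. Since $N\le\omega^3$, we have $\eta\ge1/\omega$, $\delta\le2\eta$ and $\kappa\le3\eta\log\omega$. So on $\mathcal G$,
\begin{equation}\label{small}
\frac{N\|J\|^2}{\omega^2}\lesssim N\Big(\frac1{\omega^2}+\frac\kappa\omega\Big)\lesssim\omega\log\omega=o(\omega^2).
\end{equation}
By Lemmas \ref{sieve} and \ref{resid} and Markov's inequality, the event $\mathcal G\cap\{\Xi\le C\omega^2\}$ has probability at least $1/2$ for a suitable $C$. We work on this event. There \eqref{final} reads
\begin{equation}\label{apr}
\sup_{[0,1]}Q+\int_0^1B^2\,dt\lesssim\omega^2 .
\end{equation}

Fix $t\in(0,1]$. The constants below do not depend on $t$, and $o(\cdot)$ refers to $\omega\to\infty$. Let $G_s:=\int_0^se^{-i\tau(h-\omega)}d\tau$. Duhamel's formula for \eqref{Phi} and an integration by parts give
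\begin{equation}\label{exp}
\Phi(t)=-iG_tJ\mathbf z(0)+e^{-it(h-\omega)}\Phi(0)-i\int_0^tG_{t-s}J\partial_s\mathbf z\,ds-i\int_0^te^{-i(t-s)(h-\omega)}S_2\,ds .
\end{equation}

We first bound the last three terms. Since $a\Psi_0=0$, the bounds \eqref{aU} and \eqref{small} give $\|\Phi(0)\|=o(\omega)$. For $0\le s\le t$ we have
\[
|G_s|\le\min\big(t,\,2|h-\omega|^{-1}\big)\le3|R_{1/t}| .
\]
So \eqref{dz} with $D=1/t$ and \eqref{apr} bound the third term by
\[
Ct^{1/2}\int_0^t\big(Q^{1/2}+B+\omega\big)ds\lesssim t\omega .
\]
By \eqref{S2} and \eqref{apr}, the fourth term has norm at most $Ct\omega+o(\omega)$.

We turn to the main term. We have $z_j^\flat(0)=\sigma_jU\Psi_0$, and
\[
\|\sigma_jU\Psi_0-U\sigma_j\Psi_0\|=\big\|[\sigma_j,e^{-iX_j\Pi_j}]\Psi_0\big\|\le2\|\Pi_j\Psi_0\|=2\|g_j\|\lesssim(\eta/\omega)^{1/2}.
\]
The vectors $U\sigma_j\Psi_0$ are orthonormal, and $\|G_tJ\|\lesssim1$ by \eqref{opb}. Hence $\|G_tJ\mathbf z(0)\|=\|G_tJ\|_\HS+O(\omega^{1/2})$. By \eqref{polar} and dominated convergence,
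\[
\|G_tJ\|_\HS^2=\frac1{3\pi^2}\int_0^{\Lambda\omega}r^2\tilde\chi(r/\omega)^2\,\frac{4\sin^2\big(t(r-\omega)/2\big)}{(r-\omega)^2}\,dr=\Big(\frac{2t}{3\pi}+o(1)\Big)\omega^2 .
\]

Finally $\|\Phi(t)\|=\|aUe^{-itH}\Psi_0\|$. By \eqref{aU} and \eqref{small}, removing $U$ changes this norm by $o(\omega)$. Thus \eqref{exp} gives
\[
\|ae^{-itH}\Psi_0\|\ge\Big(\sqrt{\frac{2t}{3\pi}}-Ct-o(1)\Big)\omega .
\]
Choose $t_0\le1$ so that $Ct\le\frac13\sqrt{2t/(3\pi)}$ for $t\le t_0$. For such $t$ and all large $\omega$,
\[
\beta_t[e^{-itH}\Psi_0]\ge\frac1N\|ae^{-itH}\Psi_0\|^2\ge\frac t{6\pi}\,\frac{\omega^2}N .
\]
This proves Theorem \ref{sharp}. \qed

\begin{thebibliography}{99}
\bibitem{AS} G. Alli and G. L. Sewell, New methods and structures in the theory of the multimode Dicke laser model, J. Math. Phys. 36 (1995).
\bibitem{AN} L. Amour and J. Nourrigat, Hamiltonian systems and semiclassical dynamics for interacting spins in QED, arXiv:1512.08429.
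\bibitem{AB} F. T. Arecchi and R. Bonifacio, Theory of optical maser amplifiers, IEEE J. Quantum Electron. 1 (1965).
\bibitem{HL} K. Hepp and E. H. Lieb, Phase transitions in reservoir-driven open systems with applications to lasers and superconductors, Helv. Phys. Acta 46 (1973).
\bibitem{Jen} S. Jennewein, L. Brossard, Y. R. P. Sortais, A. Browaeys, P. Cheinet, J. Robert and P. Pillet, Coherent scattering of near-resonant light by a dense, microscopic cloud of cold two-level atoms: experiment versus theory, arXiv:1802.03563.
\bibitem{JMR} J.-L. Joly, G. M\'etivier and J. Rauch, Transparent nonlinear geometric optics and Maxwell--Bloch equations, J. Differential Equations 166 (2000).
\bibitem{Kato} T. Kato, Wave operators and similarity for some non-selfadjoint operators, Math. Ann. 162 (1966).
\bibitem{LP} N. Leopold and P. Pickl, Derivation of the Maxwell--Schr\"odinger equations from the Pauli--Fierz Hamiltonian, SIAM J. Math. Anal. 52 (2020); arXiv:1609.01545.
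\bibitem{Lub} C. Lubich, On the multistep time discretization of linear initial-boundary value problems and their boundary integral equations, Numer. Math. 67 (1994).
\bibitem{MH} S. L. McCall and E. L. Hahn, Self-induced transparency, Phys. Rev. 183 (1969).
\bibitem{MS} A. Mukherjee and M. Sini, Dispersive effective model in the time-domain for acoustic waves propagating in bubbly media, arXiv preprint, August 2024.
\bibitem{Pickl} P. Pickl, A simple derivation of mean field limits for quantum systems, Lett. Math. Phys. 97 (2011).
\bibitem{RBL} L. Richter, D. Burgarth and D. Lonigro, Quantifying the rotating-wave approximation of the Dicke model, arXiv:2410.18694.
\bibitem{Rus} C. C. Rusconi, E. Sierra, W.-K. Mok, A. Poddar, S. B. J\"ager and A. Asenjo-Garcia, Optical depth dictates universal bounds on many-body decay in atomic ensembles, arXiv:2604.24680.
\bibitem{SH} R. Silbey and R. A. Harris, Variational calculation of the dynamics of a two level system interacting with a bath, J. Chem. Phys. 80 (1984).
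\bibitem{SN} A. Stokes and A. Nazir, Gauge ambiguities imply Jaynes--Cummings physics remains valid in ultrastrong coupling QED, Nat. Commun. 10 (2019); arXiv:1805.06356.
\bibitem{Tropp} J. A. Tropp, User-friendly tail bounds for sums of random matrices, Found. Comput. Math. 12 (2012).
\end{thebibliography}

\end{document}
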